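# A Short Proof of the Classification of Representations of a $q$-Deformed Heisenberg Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Schmüdgen's classification of the well-behaved $\ast$-representations of the one-dimensional $q$-deformed Heisenberg algebra is derived, in full generality, from one telescoping sum and one formula for adjoints.*

The $q$-deformed Heisenberg algebra $\mathcal A(q)$ goes back to Wess and his collaborators$^{3,12}$. When its momentum operator is diagonalized, the position operator becomes a symmetric difference operator. One then has to find the self-adjoint extensions of this operator that are compatible with the scaling unitary. Schwenk$^{11}$ studied the extensions for a single $q$-lattice, and Schmüdgen$^{7}$ solved the problem for arbitrary spectrum and multiplicity. He showed that the compatible extensions correspond to pairs $(V,W)$ of unitaries and that every well-behaved representation arises from such a pair. He also gave criteria for irreducibility and unitary equivalence. These results, Propositions 3–6 of ref. 7, form the classification theorem. We know of no other proof of it.

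Our purpose is to give a simpler one. The argument in ref. 7 rests on a decomposition of the domain of the adjoint position operator, obtained from weighted tail estimates. The boundary form is computed from this decomposition on each half-axis. Self-adjointness of the extensions and completeness of their list are then proved separately, the latter by showing that certain boundary spaces are closed and total. We need neither the tail estimates nor the argument on boundary spaces. The boundary form is a telescoping sum, and the scaling unitary turns it into a formula for the adjoint of *every* invariant extension. Both halves of the extension theorem are read off from this formula, and the decomposition of the domain becomes a consequence instead of a tool. The other parts of the classification are sketched or only stated in ref. 7; here they receive short complete proofs.

The model, the even and odd boundary values, the use of scaling to separate their sum from their difference, and the plan of Section IV are due to Schmüdgen$^{7}$. He used a factorization like (5) below for a continuous model in ref. 8. Telescoping Wronskians are a standard device for Jacobi operators$^{5,11}$. The description of extensions by Lagrangian subspaces and unitaries is classical (see refs. 2 and 10), and extensions invariant under a symmetry are treated in refs. 1, 4 and 6. Our contribution is the way these ideas are combined. No result of these papers is assumed.

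Section I fixes the relations and conventions. Section II sets up a sequence model and determines the invariant extensions. Section III computes intertwining operators, and Section IV shows that the model is exhaustive. Section V passes from operator triples to $\ast$-representations. Statement and formula numbers quoted from ref. 7 are those of the arXiv version.

## I. The algebra and its relations

The unital $\ast$-algebra $\mathcal A(q)$, where $q>0$ and $q\neq1$, is generated by hermitian elements $\mathbf p,\mathbf x$ and a unitary element $\mathbf u$ with
$$\mathbf{up}=q\,\mathbf{pu},\qquad \mathbf{ux}=q^{-1}\mathbf{xu},\tag{1}$$
$$\mathbf{px}-q\,\mathbf{xp}=\mathrm i(q^{3/2}-q^{-1/2})\mathbf u,\qquad \mathbf{xp}-q\,\mathbf{px}=-\mathrm i(q^{3/2}-q^{-1/2})\mathbf u^{\ast}.\tag{2}$$
Solving the linear system (2) gives the equivalent relations
$$\mathbf{xp}=\mathbf b,\qquad \mathbf{px}=\mathbf b^\ast,\qquad\text{where }\ \mathbf b:=\mathrm i(q^{-1/2}\mathbf u^\ast-q^{1/2}\mathbf u).\tag{2'}$$
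Interchanging $\mathbf p$ and $\mathbf x$ replaces $q$ by $q^{-1}$, so we take $0<q<1$. If $\mathbf u$ is represented by a unitary $U$, then $\mathbf b$ is represented by
$$B=\mathrm i(q^{-1/2}U^\ast-q^{1/2}U)=\mathrm iq^{-1/2}U^\ast(I-qU^2).\tag{3}$$
This operator has a bounded inverse because $\|qU^2\|<1$.

Scalar products are linear in the first variable. Besides the spectral theorem we use three textbook facts$^{9}$.

- **(F1)** If $Q$ is closed and densely defined, then $Q^{\ast\ast}=Q$. If moreover $C$ is bounded with bounded inverse, then $CQ$ is closed and $(CQ)^\ast=Q^\ast C^\ast$.
- **(F2)** Two self-adjoint operators that agree on a core for one of them are equal.
- **(F3)** If $Q,\tilde Q$ are self-adjoint with spectral measures $E,\tilde E$, and $A$ is bounded with $AQ\subseteq\tilde QA$, then $AE(M)=\tilde E(M)A$ for all Borel sets $M$.

## II. A sequence model

**II.1.** Put $\Delta=(-1,-q]\cup[q,1)$. The sets $q^n\Delta$, $n\in\mathbb Z$, partition $\mathbb R\setminus\{0\}$. Let $P_0$ be a self-adjoint operator on a Hilbert space $\mathfrak K$ whose spectral measure is concentrated on $\Delta$. Then $\|P_0\|\le1$ and $P_0^{-1}$ is bounded. Write
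$$\mathfrak K=\mathfrak K_+\oplus\mathfrak K_-,\qquad P_0=P_+\oplus(-P_-)$$
with $P_\pm$ positive, and let $\xi^\pm$ be the components of $\xi\in\mathfrak K$.

Let $\mathcal H$ be the Hilbert space of sequences $f=(f_n)_{n\in\mathbb Z}$ in $\mathfrak K$ with $\|f\|^2=\sum_nq^n\|f_n\|^2<\infty$. Define
$$(Uf)_n=q^{1/2}f_{n+1},\qquad (Pf)_n=q^nP_0f_n,\qquad (Tf)_n=\mathrm iq^{-n}P_0^{-1}(f_{n-1}-f_{n+1}),\tag{4}$$
each on the set of all $f\in\mathcal H$ whose image lies in $\mathcal H$. The operator $U$ is unitary, and $P$ is self-adjoint and injective. The spectral projection of $P$ for $q^n\Delta$ is the projection onto the $n$-th coordinate.

The operator (3) acts by $(Bf)_n=\mathrm i(q^{-1}f_{n-1}-qf_{n+1})$, and its adjoint by $(B^\ast f)_n=\mathrm i(f_{n-1}-f_{n+1})$. Comparison with (4) shows that
$$X:=BP^{-1}\ \subseteq\ P^{-1}B^\ast=T.\tag{5}$$
By (F1), $X$ is closed and $X^\ast=T$. From (4) we also get, with equality of domains,
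$$UPU^\ast=qP,\qquad UTU^\ast=q^{-1}T.\tag{6}$$

This is the model of ref. 7 in other coordinates. By the spectral theorem we may take $\mathfrak K_\pm=\bigoplus_jL^2([q,1),\mu_1^{j,\pm})$ with finite measures $\mu_1^{j,\pm}$, and $P_\pm$ as multiplication by $t$. A family $f$ of functions on the half-axes corresponds to the sequence $f_n^\pm(t)=f(\pm q^nt)$, $t\in[q,1)$. Then $U,P,X$ become the operators so named in ref. 7.

**II.2.** We equip $\mathfrak K$ with the nondegenerate hermitian form $[\xi,\eta]:=\langle P_0^{-1}\xi,\eta\rangle$.

**Lemma 1.** *For $f\in\mathcal D(T)$ the limits $f_e=\lim_{n\to\infty}f_{2n}$ and $f_o=\lim_{n\to\infty}f_{2n+1}$ exist. Put $\Gamma_\pm f=f_e\pm f_o$. Then $(\Gamma_+,\Gamma_-)$ maps $\mathcal D(T)$ onto $\mathfrak K\times\mathfrak K$, and for $f,g\in\mathcal D(T)$*
$$\Gamma_\pm Uf=\pm q^{1/2}\,\Gamma_\pm f,\tag{7}$$
$$2\mathrm i\big(\langle Tf,g\rangle-\langle f,Tg\rangle\big)=[\Gamma_+f,\Gamma_+g]-[\Gamma_-f,\Gamma_-g].\tag{8}$$

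**Proof.** Every $h\in\mathcal H$ satisfies $\|h_n\|\le q^{-n/2}\|h\|$. For $h=f$ this gives $f_n\to0$ as $n\to-\infty$. For $h=Tf$ it gives $\|f_{n+1}-f_{n-1}\|\le q^{n/2}\|Tf\|$, so $f_e$ and $f_o$ exist. Formula (7) is clear from (4).

For $\xi\in\mathfrak K$ let $\xi^e$ be the sequence with entry $\xi$ at $n=0,2,4,\dots$ and zeros elsewhere. Define $\xi^o$ likewise with $n=1,3,5,\dots$. The sequence $\xi^e+\eta^o$ lies in $\mathcal D(T)$, since its image has at most two nonzero entries. Its even and odd limits are $\xi$ and $\eta$. This proves surjectivity.

Finally put $w_n=[f_{n+1},g_n]+[f_n,g_{n+1}]$. By (4),
$$q^n\big(\langle(Tf)_n,g_n\rangle-\langle f_n,(Tg)_n\rangle\big)=\mathrm i(w_{n-1}-w_n).$$
Here $w_n\to0$ as $n\to-\infty$, and $w_n\to[f_e,g_o]+[f_o,g_e]$ as $n\to\infty$. Summation over $n$ yields (8). ∎

Since $X=T^\ast\subseteq T$, a vector $g\in\mathcal D(T)$ belongs to $\mathcal D(X)$ exactly when (8) vanishes for all $f\in\mathcal D(T)$. By surjectivity this means
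$$\mathcal D(X)=\{g\in\mathcal D(T):g_e=g_o=0\}.\tag{9}$$
Hence each $f\in\mathcal D(X^\ast)$ is uniquely of the form $f_X+\xi^e+\eta^o$ with $f_X\in\mathcal D(X)$, namely for $\xi=f_e$ and $\eta=f_o$. This is Lemma 1 of ref. 7, obtained without any estimate of $f_X$.

**II.3.** Let $\mathfrak H_\pm$ denote $\mathfrak K_\pm$ with the equivalent scalar product $(\xi,\eta):=\langle|P_0|^{-1}\xi,\eta\rangle$. With $J=\operatorname{sgn}P_0$ we have
$$[\xi,\eta]=(J\xi,\eta)=(\xi^+,\eta^+)-(\xi^-,\eta^-).$$
For a linear subspace $L\subseteq\mathfrak K$ and a unitary $V:\mathfrak H_-\to\mathfrak H_+$ we put
$$L^\circ=\{\eta\in\mathfrak K:[\xi,\eta]=0\text{ for all }\xi\in L\},\qquad L_V=\{\eta\in\mathfrak K:\eta^+=V\eta^-\}.$$

**Lemma 2.** *We have $L^\circ=L$ if and only if $L=L_V$ for some unitary $V:\mathfrak H_-\to\mathfrak H_+$.*

**Proof.** For $\xi\in\mathfrak H_-$ we have $[V\xi+\xi,\eta]=(V\xi,\eta^+-V\eta^-)$. Hence $L_V^\circ=L_V$.

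Conversely, let $L=L^\circ=(JL)^\perp$, where orthogonality refers to $(\cdot,\cdot)$. Then $L$ is closed and $J$ interchanges $L$ and $L^\perp$. So $J$ anticommutes with the self-adjoint unitary $S$ that equals $I$ on $L$ and $-I$ on $L^\perp$. Therefore $S$ interchanges the eigenspaces $\mathfrak H_\pm$ of $J$. Its restriction $V$ to $\mathfrak H_-$ is a unitary onto $\mathfrak H_+$, and $L=\ker(S-I)=L_V$. ∎

For unitaries $V,W:\mathfrak H_-\to\mathfrak H_+$, let $X_{V,W}$ be the restriction of $T$ to the vectors $f$ with $\Gamma_+f\in L_V$ and $\Gamma_-f\in L_W$. Explicitly, these conditions are
$$f_e^++f_o^+=V(f_e^-+f_o^-),\qquad f_e^+-f_o^+=W(f_e^--f_o^-).\tag{10}$$

**Proposition 3.** *The map $(V,W)\mapsto X_{V,W}$ is a bijection from the pairs of unitaries $\mathfrak H_-\to\mathfrak H_+$ onto the self-adjoint extensions $Y$ of $X$ with $U\mathcal D(Y)\subseteq\mathcal D(Y)$. Moreover $UX_{V,W}U^\ast=q^{-1}X_{V,W}$; in particular $U\mathcal D(X_{V,W})=\mathcal D(X_{V,W})$.*

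**Proof.** Consider any operator $Y$ with $X\subseteq Y\subseteq T$ and $U\mathcal D(Y)\subseteq\mathcal D(Y)$, and put $L_\pm=\Gamma_\pm\mathcal D(Y)$. We have $Y^\ast\subseteq X^\ast=T$. By (8), a vector $g\in\mathcal D(T)$ lies in $\mathcal D(Y^\ast)$ if and only if
$$[\Gamma_+f,\Gamma_+g]=[\Gamma_-f,\Gamma_-g]\quad\text{for all }f\in\mathcal D(Y).$$
By (7), replacing $f$ by $q^{-1/2}Uf$ preserves the left side and changes the sign of the right side. So the condition holds if and only if both sides vanish for all $f\in\mathcal D(Y)$. That is,
$$\mathcal D(Y^\ast)=\{g\in\mathcal D(T):\ \Gamma_+g\in L_+^\circ,\ \ \Gamma_-g\in L_-^\circ\}.\tag{11}$$

Let $Y=X_{V,W}$. It extends $X$ by (9), and $UYU^\ast=q^{-1}Y$ by (6) and (7). The surjectivity in Lemma 1 gives $L_+=L_V$ and $L_-=L_W$, so $Y$ determines $V$ and $W$. By Lemma 2, formula (11) says that $Y^\ast=Y$.

Conversely, let $Y$ be a self-adjoint extension of $X$ with $U\mathcal D(Y)\subseteq\mathcal D(Y)$. Then $Y\subseteq X^\ast=T$, so (11) holds. Applying $\Gamma_\pm$ to both sides of (11) and using surjectivity, we get $L_\pm=L_\pm^\circ$. By Lemma 2, $L_+=L_V$ and $L_-=L_W$ for some unitaries $V,W$. Now (11) says that $Y=X_{V,W}$. ∎

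This is Proposition 3 of ref. 7, with two misprints corrected. The boundary condition (8) of that paper should read as (10), which is the form written out in its Example 2. The scaling factor printed there as $q$ should be $q^{-1}$, as (1) requires.

## III. Intertwiners, irreducibility and equivalence

Let $\{P,X_{V,W},U\}$ and $\{\tilde P,X_{\tilde V,\tilde W},\tilde U\}$ be two triples as in Section II. Objects belonging to the second carry a tilde. An *intertwiner* is a bounded operator $A:\mathcal H\to\tilde{\mathcal H}$ with
$$AP\subseteq\tilde PA,\qquad AX_{V,W}\subseteq X_{\tilde V,\tilde W}A,\qquad AU=\tilde UA.$$
By (F2), the unitary intertwiners are the unitary equivalences. A triple is *irreducible* if all its intertwiners with itself are scalar.

**Proposition 4.** *The intertwiners are exactly the operators $(Af)_n=(A_+\oplus A_-)f_n$, where $A_\pm:\mathfrak K_\pm\to\tilde{\mathfrak K}_\pm$ are bounded and satisfy*
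$$A_\pm P_\pm=\tilde P_\pm A_\pm,\qquad A_+V=\tilde VA_-,\qquad A_+W=\tilde WA_-.\tag{12}$$

**Proof.** Suppose that $AP\subseteq\tilde PA$ and $AU=\tilde UA$. By (F3) for the sets $q^n\Delta$, the operator $A$ acts coordinatewise. Since it intertwines the shifts, it acts by the same operator $A_0$ in every coordinate. Then $A_0P_0=\tilde P_0A_0$. By (F3) again, this means that $A_0=A_+\oplus A_-$ with $A_\pm P_\pm=\tilde P_\pm A_\pm$.

Conversely, every such $A_0$ defines an operator $A$ with $AP\subseteq\tilde PA$ and $AU=\tilde UA$. It also satisfies $AT\subseteq\tilde TA$ and $\tilde\Gamma_\pm Af=A_0\Gamma_\pm f$ for $f\in\mathcal D(T)$. The map $(\Gamma_+,\Gamma_-)$ sends $\mathcal D(X_{V,W})$ onto $L_V\times L_W$. So the remaining condition $AX_{V,W}\subseteq X_{\tilde V,\tilde W}A$ is equivalent to $A_0L_V\subseteq L_{\tilde V}$ and $A_0L_W\subseteq L_{\tilde W}$. These inclusions are the last two equations in (12). ∎

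**Corollary 5.** (i) *Two triples are unitarily equivalent if and only if (12) has a solution with $A_+$ and $A_-$ unitary.*

(ii) *A triple is irreducible if and only if all bounded self-adjoint solutions $A_\pm$ of (12), with the tildes removed, are scalar.*

**Proof.** The adjoint $A^\ast$ acts coordinatewise by $A_+^\ast\oplus A_-^\ast$. So $A$ is unitary, or self-adjoint, exactly when both $A_\pm$ are. This gives (i).

Since $P$ and $X_{V,W}$ are self-adjoint and $U$ is unitary, the intertwiners of a triple with itself form a $\ast$-algebra. It is spanned by its self-adjoint elements. If $A_+$ and $A_-$ are scalar, then $A_+V=VA_-$ forces the two scalars to coincide. This gives (ii). ∎

These are Propositions 5 and 4 of ref. 7. The operators $V'=P_+^{-1/2}VP_-^{1/2}$ and $W'=P_+^{-1/2}WP_-^{1/2}$ are unitary from $\mathfrak K_-$ onto $\mathfrak K_+$. (The exponents in formula (15) of ref. 7 should be interchanged.) Because $A_\pm$ intertwines all powers of $P_\pm$, one may replace $V,W,\tilde V,\tilde W$ in (12) by their primed versions.

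**Example 1.** Let $\mathfrak K_\pm=\mathbb C$. Then $P_\pm$ are numbers in $[q,1)$, and $V',W'$ are numbers of modulus one. By Corollary 5 all these triples are irreducible, and $P_+$, $P_-$ and $V'/W'$ are complete unitary invariants. In particular a common phase of $V$ and $W$ can be removed, which corrects a remark in Example 2 of ref. 7.

## IV. An abstract description of the triples

**Proposition 6.** *Let $P'$ and $X'$ be self-adjoint operators and $U'$ a unitary operator on a Hilbert space $\mathcal H'$. Assume that a linear subspace $\mathcal D_1\subseteq\mathcal D(P'X')\cap\mathcal D(X'P')$ is a core for both $P'$ and $X'$, and that the relations (1) and (2) hold on $\mathcal D_1$. Then $\{P',X',U'\}$ is unitarily equivalent to a triple $\{P,X_{V,W},U\}$.*

**Proof.** By (1), the operators $P'$ and $qU'^\ast P'U'$ agree on $\mathcal D_1$, and so do $X'$ and $q^{-1}U'^\ast X'U'$. Hence (F2) gives
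$$U'P'U'^\ast=qP',\qquad U'X'U'^\ast=q^{-1}X'.\tag{13}$$

Let $B'$ be the operator (3) formed with $U'$. By (2') we have $X'P'f=B'f$ for $f\in\mathcal D_1$. This identity extends to all $f\in\mathcal D(P')$, because $\mathcal D_1$ is a core for $P'$, $B'$ is bounded and $X'$ is closed. As $B'$ is injective, so is $P'$, and
$$B'P'^{-1}\subseteq X'.\tag{14}$$

Let $E$ be the spectral measure of $P'$. Put $\mathfrak K=E(\Delta)\mathcal H'$, and let $P_0$ be the restriction of $P'$ to $\mathfrak K$. Since $P'$ is injective, $\mathcal H'$ is the orthogonal sum of the spaces $E(q^n\Delta)\mathcal H'$. By (13) we have $U'^nE(q^n\Delta)=E(\Delta)U'^n$, so $U'^n$ maps the $n$-th summand unitarily onto $\mathfrak K$. Therefore
$$(\Phi f)_n:=q^{-n/2}E(\Delta)U'^nf$$
defines a unitary $\Phi$ from $\mathcal H'$ onto the space $\mathcal H$ of Section II.

Clearly $\Phi U'=U\Phi$. From $U'^nP'=q^nP'U'^n$ we get $\Phi P'\subseteq P\Phi$, and so $\Phi P'\Phi^\ast=P$ by (F2). By (14) and (13), $\Phi X'\Phi^\ast$ is a self-adjoint extension of $BP^{-1}=X$ with $U$-invariant domain. By Proposition 3 it equals some $X_{V,W}$. ∎

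Proposition 6 of ref. 7 assumes in addition that $E(\Delta)\mathcal H'\subseteq\mathcal D_1$. This hypothesis was not needed. Conversely, every model triple has a subspace $\mathcal D_1$ with all these properties, as the next section shows.

## V. The associated $\ast$-representations

Fix a triple $\{P,Y,U\}$ with $Y=X_{V,W}$. From $BP^{-1}\subseteq Y\subseteq P^{-1}B^\ast$ we obtain
$$YPf=Bf\quad(f\in\mathcal D(P)),\qquad PYf=B^\ast f\quad(f\in\mathcal D(Y)).\tag{15}$$
In particular $Y$ is injective. Put $\mathcal D=\bigcap_{k\ge1}\big(\mathcal D(P^k)\cap\mathcal D(Y^k)\big)$. A $\ast$-representation $\pi$ is called *self-adjoint* if its domain equals $\bigcap_a\mathcal D(\pi(a)^\ast)$.

**Proposition 7.** *The space $\mathcal D$ is invariant under $P,Y,U,U^\ast$. It is a core for all powers of $P$ and $Y$, and it contains the spectral subspace of $P$ for $\Delta$. The restrictions of $P,Y,U$ to $\mathcal D$ define a self-adjoint $\ast$-representation $\pi$ of $\mathcal A(q)$. The bounded intertwiners of two such representations are the intertwiners of their triples.*

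**Proof.** By (6) and Proposition 3, $\mathcal D$ is invariant under $U$ and $U^\ast$, hence under $B$ and $B^\ast$. If $f\in\mathcal D$, then $Pf$ lies in every $\mathcal D(P^k)$. It also lies in every $\mathcal D(Y^k)$, because $YPf=Bf\in\mathcal D$. Thus $P\mathcal D\subseteq\mathcal D$. The second identity in (15) gives $Y\mathcal D\subseteq\mathcal D$ in the same way.

Let $\mathcal D_P$ be the union of the spectral subspaces of $P$ for compact subsets of $\mathbb R\setminus\{0\}$. It contains the spectral subspace for $\Delta$, and it is a core for each $P^k$ because $P$ is injective. Moreover $P\mathcal D_P=\mathcal D_P=U\mathcal D_P$. So (15) yields
$$Y\mathcal D_P=YP\mathcal D_P=B\mathcal D_P\subseteq\mathcal D_P,$$
whence $\mathcal D_P\subseteq\mathcal D$. Exchanging the roles of $P$ and $Y$ shows that $\mathcal D$ also contains a core for each $Y^k$.

The relations (1) and (2') hold on $\mathcal D$, so $\pi$ is a $\ast$-representation. The core property gives $\pi(\mathbf p^k)^\ast=P^k$ and $\pi(\mathbf x^k)^\ast=Y^k$. Hence $\bigcap_a\mathcal D(\pi(a)^\ast)\subseteq\mathcal D$. The reverse inclusion holds for every $\ast$-representation, so $\pi$ is self-adjoint.

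An intertwiner of two triples intertwines all powers of the two self-adjoint operators. It therefore maps $\mathcal D$ into $\tilde{\mathcal D}$ and intertwines $\pi$ and $\tilde\pi$. Conversely, a bounded intertwiner of $\pi$ and $\tilde\pi$ intertwines the triples, because $\mathcal D$ is a core for $P$ and $Y$. ∎

Consequently Corollary 5 also decides irreducibility and unitary equivalence for the representations $\pi$.
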